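\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\Coh}{\mathsf{Coh}}
\DeclareMathOperator{\Qcoh}{\mathsf{Qcoh}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\gldim}{\mathsf{gl.dim}}
\DeclareMathOperator{\pd}{\mathsf{pr.dim}}
\newcommand{\md}{\mathsf{mod}\text{-}}
\newcommand{\Md}{\mathsf{Mod}\text{-}}
\newcommand{\Dsg}{D_{\mathsf{sg}}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sEnd}{\mathcal{E}nd}
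\newcommand{\kA}{\mathcal{A}}
\newcommand{\kB}{\mathcal{B}}
\newcommand{\kE}{\mathcal{E}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kH}{\mathcal{H}}
\newcommand{\kI}{\mathcal{I}}
\newcommand{\kJ}{\mathcal{J}}
\newcommand{\kL}{\mathcal{L}}
\newcommand{\kM}{\mathcal{M}}
\newcommand{\kN}{\mathcal{N}}
\newcommand{\kO}{\mathcal{O}}
\newcommand{\kP}{\mathcal{P}}
\newcommand{\kQ}{\mathcal{Q}}
\newcommand{\kR}{\mathcal{R}}
\newcommand{\kT}{\mathcal{T}}
\newcommand{\kU}{\mathcal{U}}
\newcommand{\kV}{\mathcal{V}}
\newcommand{\kW}{\mathcal{W}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\idm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lar}{\longrightarrow}

\begin{document}

\title[Tilting with minimal global dimension]{Tilting with minimal global dimension on rational projective curves}
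\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burban and Drozd embedded the perfect derived category of a reduced rational projective curve with nodes and cusps into the derived category of a finite dimensional algebra of global dimension two. We determine the least possible global dimension of such an algebra for every rational projective curve with planar singularities, reduced or not. It is one for smooth curves, two for singular reduced curves with only ADE singularities, and three in all other cases. The minimum is attained by a tilting bundle on a sheaf of orders, and the lower bound holds for all exact fully faithful functors. We also show that no other Gorenstein curve admits an algebra of global dimension two, and that without planarity the minimum takes every positive integer value.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

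\noindent
Beilinson's theorem \cite{Beilinson} identifies the derived category of the projective line with that of a hereditary algebra. Burban and Drozd \cite{BD} found a singular version of it. On a reduced rational projective curve $X$ with only nodes and cusps they constructed a sheaf of orders having a tilting complex. The tilted algebra $\Gamma$ has global dimension two, and $D^-\bigl(\Coh(X)\bigr)$ embeds into $D^-(\md\Gamma)$.

For a tacnode, the same recipe already gives an algebra of infinite global dimension \cite[Section 8.1]{BD}. Later Burban, Drozd and Gavran \cite{BDG, Minors} attached a quasi-hereditary algebra to every reduced rational projective curve. Their estimates of the global dimension grow with the complexity of the singularities. Non-reduced curves have categorical resolutions by the general theorem of Kuznetsov and Lunts \cite{KL}.

This leaves the question of how small the global dimension can be. Denote by $\gamma(X)$ the least global dimension of a finite dimensional algebra $\Gamma$ admitting an exact fully faithful functor
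$$
\Perf(X) \lar D^b(\md\Gamma).
$$
Our main result (Theorem \ref{T:Main}) computes this number for every rational projective curve with \emph{planar} singularities, in particular for every effective divisor with rational components on a smooth projective surface:
$$
\gamma(X) =
\begin{cases}
1 & \text{if $X$ is smooth},\\
2 & \text{if $X$ is singular and reduced, with only ADE singularities},\\
3 & \text{in all other cases, including all non-reduced curves}.
\end{cases}
$$
In each case the optimal algebra is the endomorphism algebra of a tilting \emph{bundle} on a sheaf of orders on $X$, and the embedding extends to $D^-\bigl(\Coh(X)\bigr)$.

There are two general statements behind this formula. The first is a tilting theorem without loss of global dimension (Theorems \ref{T:tilting} and \ref{T:gldim}). For a large class of orders $\kA$ of global dimension $d \ge 2$ on a rational curve, we construct a tilting bundle whose endomorphism algebra has global dimension exactly $d$. To obtain it we replace the shifted torsion summand used in \cite{BD, BDG} by a locally projective extension, in the spirit of the universal extensions of Hille and Perling \cite{HP}. Along a multiple component we use an Auslander algebra, as in \cite{KL}, but only after extracting a root of the conormal bundle. The root serves to kill a group $H^1$ which could raise the global dimension by one.

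The second statement is a lower bound (Theorem \ref{T:lower}). For a singular curve $X$ we have
$$
\gamma(X) \ge \dim \Dsg(X) + 2,
$$
where $\dim \Dsg(X)$ is the Rouquier dimension of the singularity category. No compatibility of the embedding with t-structures or enhancements is assumed. The model is Rouquier's bound for the representation dimension \cite{RouquierExt}. Related truncation arguments for derived equivalences of Artin algebras occur in \cite{Wei, Zheng}.

Both statements apply beyond the planar case. A Gorenstein rational curve has $\gamma(X) \le 2$ if and only if it is reduced with only ADE singularities. Global dimension two is also achieved for every reduced rational curve whose complete local rings have finitely many indecomposable reflexive modules. On the other hand, a suitable union of $2^c$ concurrent lines in $\PP^{c+1}$ has $\gamma(X) = c+1$, so planarity cannot be omitted from the main result.

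\medskip
\noindent
\emph{Conventions}. The field $k$ is algebraically closed, of arbitrary characteristic. Functors are $k$--linear and modules are right modules. A \emph{curve} is a projective $k$--scheme of pure dimension one without embedded points. It is \emph{rational} if the normalization of its reduction is a disjoint union of projective lines. It has \emph{planar singularities} if its complete local rings have the form $k[[x,y]]/(f)$. A coherent sheaf is \emph{torsion free} if it has no non-zero subsheaf of finite length. We omit direct images under finite morphisms from the notation.

\section{Sheaves of orders on rational curves}\label{S:orders}

We first define an order on a multiple projective line. Then we glue it to the endomorphism sheaf of a torsion free sheaf on a given curve.

\subsection{Multiple lines}
Let $n, c$ be positive integers, with $c = 1$ if $n = 1$. The \emph{multiple line} $Y(n,c)$ is the relative spectrum over $\PP^1$ of the truncated symmetric algebra $\bigoplus_{0 \le i < n} \kO(ic)$. Its Picard group is generated by the pull-back of $\kO(1)$, because $H^1\bigl(\kO(ic)\bigr) = 0$ for $i \ge 0$.

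Consider the $\ZZ/c$--graded modules over $k[t]/(t^{nc})$, where $t$ has degree one. The indecomposable ones are the modules $U_{i,a} = k[t]/(t^i)$ with generator in degree $a$, where $1 \le i \le nc$ and $a \in \ZZ/c$. Let
$$
\Lambda = \End\Bigl(\bigoplus_{i,a} U_{i,a}\Bigr)
$$
be the Auslander algebra of this category, and let $\eps$ be the idempotent of $U_{nc,0}$. We give $\Lambda$ a non-negative $\ZZ$--grading by assigning the degree $l$ to a map $U_{i,a} \to U_{j,b}$ which sends $1$ to $t^l$. The element $y = t^c$ is central of degree $c$, and $\eps\Lambda\eps = k[y]/(y^n)$. For $n = 1$ we have $\Lambda = k$.

\begin{lemma}\label{L:Lambda}
Let $n \ge 2$. Then $\gldim \Lambda = 2$. A simple module placed in degree zero has a graded projective resolution $0 \to P_2 \to P_1 \to P_0$ with $P_2$ generated in degree one. The injective envelope of the simple module belonging to $\eps$ is projective.
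\end{lemma}

\begin{proof}
The projective modules are the functors $\Hom(-, U)$. Put $U_{0,a} = 0$. For $i < nc$, the minimal resolution of the simple module belonging to $U_{i,a}$ is induced by the almost split sequence
$$
0 \lar U_{i,a+1} \xrightarrow{\binom{t}{1}} U_{i+1,a} \oplus U_{i-1,a+1} \xrightarrow{(1,\,-t)} U_{i,a} \lar 0.
$$
Both paths from left to right have degree one. For $i = nc$, the resolution is induced by the inclusion of the radical $U_{nc-1,a+1} \to U_{nc,a}$. The injective envelope in question is the $k$--dual of $\Hom(U_{nc,0}, -)$. Since $U_{nc,0}$ is projective, this dual is represented by the image of $U_{nc,0}$ under the Nakayama functor.
\end{proof}

Define a sheaf of algebras on $\PP^1$ by
$$
\kB = \bigoplus_{l \ge 0} \Lambda_l \otimes_k \kO(l).
$$
Locally it is isomorphic to $\Lambda \otimes_k \kO_{\PP^1}$. The central element $y$ makes it an algebra over the structure sheaf of $Y = Y(n,c)$, and $\eps\kB\eps = \kO_Y$. Note that $H^1\bigl(\kB(j)\bigr) = 0$ for $j \ge -1$. The next lemma is the reason for working with a $c$-th root of $y$.

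\begin{lemma}\label{L:Ext3}
Let $\kM$ and $\kN$ be coherent $\kB$--modules such that $H^0(\kM) = 0$ and $H^1\bigl(\kN(-1)\bigr) = 0$. Then $\Ext^3_\kB(\kM, \kN) = 0$.
\end{lemma}

\begin{proof}
We may assume $n \ge 2$. Let $\kJ \subset \kB$ be the nilpotent ideal defined by the radical of $\Lambda$, and let $\kM_1 \subseteq \kM$ be the largest submodule annihilated by $\kJ$. The sheaf $\kM/\kM_1$ embeds into $\sHom_{\PP^1}(\kJ, \kM)$, which is a sum of sheaves $\kM(-l)$ with $l \ge 0$. So neither $\kM_1$ nor $\kM/\kM_1$ has global sections. By induction on the power of $\kJ$ annihilating $\kM$, we may assume $\kM\kJ = 0$.

The algebra $\kB/\kJ$ is a product of copies of $\kO_{\PP^1}$. Hence we may assume $\kM = S \otimes_k \kO(-a)$, where $S$ is a simple $\Lambda$--module and $a \ge 1$. The exact functor $M \mapsto \bigoplus_l M_l \otimes_k \kO(l-a)$ turns the graded resolution of $S$ into a locally projective resolution $0 \to \kP_2 \to \kP_1 \to \kP_0$ of $\kM$, with $\kP_2 \in \add \kB(1-a)$. We have $\Ext^{i}_\kB(\kP_j, -) = 0$ for $i \ge 2$. Therefore $\Ext^3_\kB(\kM, \kN)$ is a quotient of $\Ext^1_\kB(\kP_2, \kN)$, which vanishes because $H^1\bigl(\kN(a-1)\bigr) = 0$.
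\end{proof}

On a disjoint union of multiple lines, we define $\kB$, $\eps$ and $\kO(1)$ componentwise.

\subsection{The order of an admissible pair}
Let $X$ be a curve, $Y$ a disjoint union of multiple lines, and $Y \to X$ a finite morphism which is an isomorphism over a dense open set. For a torsion free sheaf $\kF$ on $X$ consider the $\kO_Y$--modules
$$
\kF^\flat = \sHom_X(\kO_Y, \kF) \quad \text{and} \quad \kF^\vee = \sHom_X(\kF, \kO_Y).
$$
Any $\kO_X$--linear map between torsion free $\kO_Y$--modules is $\kO_Y$--linear. In particular, $\sEnd_X(\kO_Y) = \kO_Y$.

\begin{definition}\label{D:order}
The pair $(Y, \kF)$ is \emph{admissible} if
\begin{itemize}
\item $\kF$ is locally free on a dense open set and has $\kO_X$ as a direct summand;
\item on every component of $Y$, both $\kF^\flat$ and $\kF^\vee$ are direct sums of line bundles.
\end{itemize}
The \emph{order} of this pair is the sheaf of $\kO_X$--algebras
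\begin{equation}\label{E:order}
\kA =
\begin{pmatrix}
\sEnd_X(\kF) & \kF^\flat \otimes_Y \eps\kB \\
\kB\eps \otimes_Y \kF^\vee & \kB
\end{pmatrix}.
\end{equation}
The off-diagonal entries are multiplied by the rules $(u \otimes b)(b' \otimes \varphi) = u \circ (bb') \circ \varphi$ and $(b' \otimes \varphi)(u \otimes b) = b'(\varphi \circ u)b$, using $\eps\kB\eps = \kO_Y$.
\end{definition}

The sheaf $\kA$ is torsion free. On a dense open set it equals $\sEnd_\kB\bigl((\kF \otimes \eps\kB) \oplus \kB\bigr)$, so it is associative, and on that set it is Morita equivalent to $\kB$. We write $\gldim \kA$ for the supremum of the global dimensions of the completed stalks $\widehat\kA_x$ at closed points.

\begin{example}\label{Ex:reduced}
Let $X$ be reduced and rational, and let $Y$ be its normalization. Every torsion free sheaf $\kF$ with a direct summand $\kO_X$ gives an admissible pair, and $\kA = \sEnd_X(\kF \oplus \kO_Y)$. If $X$ has only nodes and cusps and $\kF = \kO_X$, this is the Auslander sheaf of \cite{BD}, up to Morita equivalence.
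\end{example}

Let $e \in H^0(\kA)$ be the unit of $\kB$. The exact functor $\kN \mapsto \kN e$ from $\kA$--modules to $\kB$--modules has the left adjoint
$$
\II(\kM) = \kM \otimes_\kB e\kA = \bigl(\kM\eps \otimes_Y \kF^\vee, \ \kM\bigr).
$$
The functor $\II$ is exact and preserves local projectivity. In particular,
\begin{equation}\label{E:adj}
\Ext^i_\kA\bigl(\II(\kM), \kN\bigr) \cong \Ext^i_\kB(\kM, \kN e) \quad \text{for all } i.
\end{equation}
Since $X$ is a curve, the local-to-global spectral sequence for coherent $\kA$--modules reduces to exact sequences
\begin{equation}\label{E:locglob}
0 \to H^1\bigl(\sExt^{i-1}_\kA(\kM, \kN)\bigr) \to \Ext^i_\kA(\kM, \kN) \to H^0\bigl(\sExt^i_\kA(\kM, \kN)\bigr) \to 0.
\end{equation}

\section{Tilting on the order of an admissible pair}\label{S:tilting}

Throughout this section, $\kA$ is the order of an admissible pair $(Y, \kF)$ on a curve $X$.

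\subsection{Construction of a tilting bundle}
Put $\kT_0 = \II\bigl(\kB \oplus \kB(1)\bigr)$. Choose an ample line bundle $\kL$ on $X$ and set
$$
\kP = (1-e)\kA \otimes \kL^{-m}, \qquad \kV = \kP e = \kF^\flat \otimes_Y \eps\kB \otimes \kL^{-m}.
$$
For $m$ large, the following two conditions hold. First,
$$
\Ext^1_\kA(\kP, \kT_0) = H^1\bigl(\kT_0 \cdot (1-e) \otimes \kL^m\bigr) = 0.
$$
Second, on each component of $Y$ the module $\kV$ is a sum of modules $\eps\kB(-a)$ with $a \ge 0$. We fix such an $m$.

The exact sequences $0 \to \kO(-a) \to \kO^{a+1} \to \kO(1)^a \to 0$ on $\PP^1$ yield an exact sequence
$$
0 \lar \kV \lar \kU \lar \kW \lar 0, \qquad \kU \in \add \kB, \quad \kW \in \add \kB(1).
$$
The counit $\II(\kV) \to \kP$ is an isomorphism on a dense open set. Hence it is injective, and its cokernel $\kQ$ has finite length. Moreover, $\kQ e = 0$. Let $\kE$ be the push-out of $\kP \leftarrow \II(\kV) \to \II(\kU)$. We get two exact sequences
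\begin{gather}
0 \lar \kP \lar \kE \lar \II(\kW) \lar 0, \label{E:first}\\
0 \lar \II(\kU) \lar \kE \lar \kQ \lar 0. \label{E:second}
\end{gather}
The first shows that $\kE$ is locally projective, and the second that $\kE e \cong \kU$.

\begin{theorem}\label{T:tilting}
Put $\kT = \kE \oplus \kT_0$ and $\Gamma = \End_\kA(\kT)$. Then
$$
\TT = \mathbb{R}\!\Hom_\kA(\kT, -)\colon D\bigl(\Qcoh(\kA)\bigr) \lar D(\Md\Gamma)
$$
is an equivalence. It restricts to equivalences $D^*\bigl(\Coh(\kA)\bigr) \to D^*(\md\Gamma)$ for $* \in \{b, -\}$.
\end{theorem}

\begin{proof}
Since $\kT$ is locally projective, $\TT = \mathbb{R}\Gamma\bigl(X, \sHom_\kA(\kT, -)\bigr)$. Thus $\kT$ is compact and $\Ext^i_\kA(\kT, -) = 0$ for $i \ge 2$.

We have $\kT e \in \add\bigl(\kB \oplus \kB(1)\bigr)$, so \eqref{E:adj} gives $\Ext^1_\kA(\kT_0, \kT) = 0$. By \eqref{E:first} and the choice of $m$, we get $\Ext^1_\kA(\kE, \kT_0) = 0$. Since $\kQ$ has finite length, $\Ext^1_\kA(\kE, \kQ) = 0$. Now \eqref{E:second} gives $\Ext^1_\kA(\kE, \kE) = 0$. So $\kT$ has no higher self-extensions.

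Let $\mathsf{C}$ be the thick subcategory generated by $\kT$. By the Euler sequences on the components of $Y$, it contains $\II(\kB \otimes \kL')$ for every line bundle $\kL'$ on $Y$. Hence it contains $e\kA \otimes \kL^j$ and $\II(\kV) \otimes \kL^j$ for all $j \in \ZZ$. By \eqref{E:second}, it contains $\kQ \cong \kQ \otimes \kL^j$. Therefore it contains $\kP \otimes \kL^j$, and so $\kA \otimes \kL^j$, for all $j$. As $\kL$ is ample, the right orthogonal of $\mathsf{C}$ in $D\bigl(\Qcoh(\kA)\bigr)$ is zero.

A compact generator without higher self-extensions induces a derived equivalence with its endomorphism algebra, by Keller's theorem \cite{Keller}. So $\TT$ is an equivalence. Its inverse $- \otimes^{\mathbb L}_\Gamma \kT$ maps $D^-(\md\Gamma)$ to $D^-\bigl(\Coh(\kA)\bigr)$. For a complex $\kM^\bullet$ with cohomology sheaves $\kH^i$, there are exact sequences
\begin{equation}\label{E:cohomology}
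0 \lar \Ext^1_\kA(\kT, \kH^{i-1}) \lar H^i\bigl(\TT(\kM^\bullet)\bigr) \lar \Hom_\kA(\kT, \kH^i) \lar 0.
\end{equation}
They show that $\TT$ preserves finiteness of cohomology, and that it preserves and reflects boundedness.
\end{proof}

\subsection{Global dimension of the tilted algebra}

\begin{theorem}\label{T:gldim}
Assume that $\gldim \kA$ is finite. Then
$$
\gldim \kA \le \gldim \Gamma \le \max\{2, \gldim \kA\}.
$$
\end{theorem}

\begin{proof}
The functor $\TT$ maps $\kA$--modules of finite length to $\Gamma$--modules. The global dimension of $\widehat\kA_x$ is detected by extensions between simple modules. This gives the first inequality.

Put $d = \max\{2, \gldim \kA\}$. Let $g = 0$ if $X$ is reduced, and $g = 2$ otherwise. At a generic point of $X$, the algebra $\kA$ is Morita equivalent to $\Lambda \otimes_k k(\PP^1)$, for the algebra $\Lambda$ of that component. So the sheaves $\sExt^i_\kA$ between coherent modules have finite length for $i > g$. At a general closed point, $\widehat\kA_x$ is Morita equivalent to a power series ring over $\Lambda$, whence $d > g$. By \eqref{E:locglob},
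\begin{equation}\label{E:van1}
\Ext^i_\kA(\kM, \kN) = 0 \quad \text{for } i > d \text{ and all coherent } \kM, \kN.
\end{equation}
The main point is to prove that for coherent modules
\begin{equation}\label{E:van2}
\Ext^d_\kA(\kM, \kN) = 0 \quad \text{if} \quad \Hom_\kA(\kT, \kM) = 0 = \Ext^1_\kA(\kT, \kN).
\end{equation}

\smallskip
\noindent
\emph{Step 1}. A submodule of $\kM$ of finite length is annihilated by $\TT$, so $\kM$ is torsion free. For any torsion free coherent $\kA$--module $\kM'$ we have $\sExt^d_\kA(\kM', \kN) = 0$. Indeed, take a non-zero-divisor $s$ in the maximal ideal of a closed point $x$. Multiplication by $s$ on the stalk of $\sExt^d_\kA(\kM', \kN)$ is surjective, because $\Ext^{d+1}_{\kA_x}(\kM'_x/s\kM'_x, \kN_x) = 0$. Nakayama's lemma applies. Hence, by \eqref{E:locglob},
\begin{equation}\label{E:top}
\Ext^d_\kA(\kM', \kN) \cong H^1\bigl(\sExt^{d-1}_\kA(\kM', \kN)\bigr).
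\end{equation}
This proves \eqref{E:van2} when $d - 1 > g$. It remains to treat the case $g = 2$, $d = 3$.

\smallskip
\noindent
\emph{Step 2}. Let $\kM_0$ be the largest submodule of $\kM$ with $\kM_0\eps = 0$. It is the kernel of the natural map $\kM \to \sHom_X(\kA\eps, \kM\eps)$. Thus $\kM' = \kM/\kM_0$ is torsion free, and its stalks have no non-zero submodules annihilated by $\eps$. At a generic point, the socle of $\kM'$ therefore involves only the simple module belonging to $\eps$. By Lemma \ref{L:Lambda}, this generic stalk embeds into a projective module, so its projective dimension is at most one. Hence $\sExt^2_\kA(\kM', \kN)$ has finite length, and $\Ext^3_\kA(\kM', \kN) = 0$ by \eqref{E:top}.

\smallskip
\noindent
\emph{Step 3}. On a dense open set, $1-e$ belongs to $\kA\eps\kA$. Since $\kM_0$ is torsion free, we get $\kM_0 \cdot (1-e) = 0$, and so $\kM_0 \cong \II(\kM_0 e)$. By \eqref{E:adj},
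$$
\Ext^3_\kA(\kM_0, \kN) \cong \Ext^3_\kB(\kM_0 e, \kN e).
$$
The assumptions of \eqref{E:van2}, applied to the summand $\kT_0$, give $H^0(\kM_0 e) = 0$ and $H^1\bigl((\kN e)(-1)\bigr) = 0$. So this group vanishes by Lemma \ref{L:Ext3}. Together with Step 2, this proves \eqref{E:van2}.

\smallskip
Now let $M$ be a finite dimensional $\Gamma$--module, and let $\kH^i_M$ be the cohomology sheaves of $\TT^{-1}(M)$. By \eqref{E:cohomology}, we have $\TT(\kH^i_M) = 0$, hence $\kH^i_M = 0$, for $i \notin \{-1, 0\}$. The same sequences give
$$
\Hom_\kA(\kT, \kH^{-1}_M) = 0 = \Ext^1_\kA(\kT, \kH^0_M).
$$
For a second module $N$, the space $\Ext^{d+1}_\Gamma(M, N)$ is filtered by subquotients of
\begin{gather*}
\Ext^{d+2}_\kA(\kH^0_M, \kH^{-1}_N), \qquad \Ext^{d+1}_\kA(\kH^0_M, \kH^0_N),\\
\Ext^{d+1}_\kA(\kH^{-1}_M, \kH^{-1}_N), \qquad \Ext^{d}_\kA(\kH^{-1}_M, \kH^0_N).
\end{gather*}
The first three vanish by \eqref{E:van1}, and the last one by \eqref{E:van2}.
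\end{proof}

\begin{corollary}\label{C:embedding}
There is an exact fully faithful functor $D^-\bigl(\Coh(X)\bigr) \to D^-(\md\Gamma)$ which maps $\Perf(X)$ into $D^b(\md\Gamma)$. In particular, $\gamma(X) \le \max\{2, \gldim \kA\}$.
\end{corollary}

\begin{proof}
We argue as in \cite[Section 2]{BD}. Let $e_0$ be the idempotent of the summand $\kO_X$ of $\kF$. The functor $- \otimes^{\mathbb L}_X e_0\kA$ is left adjoint to $\kN \mapsto \kN e_0$. The unit is an isomorphism, because $e_0\kA e_0 = \kO_X$. So this functor is fully faithful, and it clearly maps perfect complexes to bounded ones. Compose it with $\TT$.
\end{proof}

\section{Orders on curves with planar singularities}\label{S:planar}

To apply Corollary \ref{C:embedding}, we need admissible pairs of small global dimension. The use of chains of overrings for this purpose goes back to K\"onig, Iyama and Leuschke \cite{Koenig, Iyama, Leuschke}. We use the chain of blow-ups, and insert the powers of the maximal ideal at each step.

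\subsection{One blow-up}
Let $R = k[[x,y]]/(f)$ have multiplicity $n \ge 2$ and maximal ideal $\idm$. We do not assume that $R$ is reduced. After a linear change of coordinates and Weierstra\ss{} preparation,
$$
f = y^n + a_1y^{n-1} + \dots + a_n, \qquad a_s \in x^s k[[x]].
$$
Put $z = y/x$. The blow-up of $\idm$ is the spectrum of
$$
R' = R[z] = k[[x]][z]/(g), \qquad g = x^{-n}f(x, xz),
$$
where $g$ is monic of degree $n$. So $R'$ is finite over $R$, and its local factors are planar. Write $I_i = \idm^i$, with $I_i = R$ for $i \le 0$. The $k[[x]]$--bases $\{x^sz^s\}_{s<n}$ of $R$ and $\{z^s\}_{s<n}$ of $R'$ show that
\begin{equation}\label{E:powers}
I_i = R \cap x^iR' = \bigoplus_{s=0}^{n-1} k[[x]]\, x^{\max\{i,s\}}z^s, \qquad I_{n-1} = x^{n-1}R'.
\end{equation}
We identify $\Hom_R(I_j, I_i)$ with $(I_i : I_j) = \{h \in R[x^{-1}] \mid hI_j \subseteq I_i\}$.

\begin{lemma}\label{L:colon}
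For $0 \le i, j \le n-1$ we have $(I_i : I_j) = I_{i-j} + x^{n-1-j}R'$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ follows from \eqref{E:powers}. Let $h \in (I_i : I_j)$ lie in $x^vR'$ but not in $x^{v+1}R'$, where $v < n-1-j$. From $hx^j \in x^iR'$ we get $v \ge i-j$. Represent the class of $x^{-v}h$ in $R'/xR' = k[z]/(\bar g)$ by a non-zero polynomial $\bar h$ of degree less than $n$.

For $0 \le s \le j$, the element $hx^{j-s}y^s$ lies in $R \cap x^{v+j}R'$. By \eqref{E:powers}, the remainder of $z^s\bar h$ modulo $\bar g$ has degree at most $v + j \le n-2$. By induction on $s$, the polynomial $z^s\bar h$ has degree less than $n$, and so equals its remainder. Taking $s = j$ gives $\deg \bar h \le v$. Hence there is $r \in I_v \subseteq I_{i-j}$ with $h - r \in x^{v+1}R'$. Repeating this, we arrive at an element of $x^{n-1-j}R'$.
\end{proof}

Taking $j = n-1$, we see that the largest $R'$--submodule of $I_i$ is $x^{n-1}R'$. Also $I_iR' = x^iR'$. So for every torsion free $R'$--module $N$ and $0 \le i \le n-1$,
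\begin{equation}\label{E:homs}
\Hom_R(N, I_i) = x^{n-1}\Hom_{R'}(N, R'), \qquad \Hom_R(I_i, N) = x^{-i}N.
\end{equation}

\begin{lemma}\label{L:blowup}
Let $A'$ be a finite torsion free $R'$--algebra with an idempotent $\eta$ such that $\eta A'\eta = R'$. Consider the algebra
$$
A =
\begin{pmatrix}
\bigl((I_i : I_j)\bigr)_{i,j} & \bigl(x^{n-1}\eta A'\bigr)_i \\[3pt]
\bigl(x^{-j}A'\eta\bigr)_j & A'
\end{pmatrix},
\qquad 0 \le i, j \le n-2,
$$
with matrix multiplication over $A'[x^{-1}]$. Then $\gldim A \le \max\{3, \gldim A'\}$.
\end{lemma}

\begin{proof}
It suffices to bound the projective dimension of each simple $A$--module $S$. Let $e_0, \dots, e_{n-2}, e'$ be the diagonal idempotents. For $0 \le i \le n-1$, consider the module of rows
$$
P_i = \bigl((I_i : I_0), \dots, (I_i : I_{n-2}) \ \big|\ x^{n-1}\eta A'\bigr).
$$
All of them are projective: $P_i = e_iA$ for $i \le n-2$, and $P_{n-1} = x^{n-1}\eta A$. Thus $\Delta_i = P_i/P_{i+1}$ has projective dimension at most one for $0 \le i \le n-2$. Put $\Delta_i = 0$ for $i < 0$. By Lemma \ref{L:colon} and \eqref{E:powers},
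$$
\Delta_ie' = 0, \qquad \Delta_ie_j \cong I_{i-j}/I_{i-j+1} \cong k[x,y]_{i-j},
$$
the space of forms of degree $i-j$. Multiplication by $x$ and by $y$ induces maps $\Delta_{i-1} \to \Delta_i$.

\smallskip
\noindent
\emph{Case 1: $Se' = 0$}. Then $S$ is a quotient of some $P_i$ with $i \le n-2$. It is the only simple quotient, since the ring $e_iAe_i \subseteq k + xR'$ is local. The Koszul complex of $k[x,y]$ gives an exact sequence $0 \to \Delta_{i-2} \to \Delta_{i-1}^{2} \to \Delta_i$ with one-dimensional cokernel. This cokernel is $S$, so $\pd S \le 3$.

\smallskip
\noindent
\emph{Case 2: $Se' \ne 0$}. Then $S' = Se'$ is a simple $A'$--module, and $S$ is a quotient of $U = S' \otimes_{A'} e'A$. Since $e'A$ is a projective left $A'$--module, $\pd U \le \gldim A'$. We have $Ue' = S'$ and $Ue_j = S'\eta \otimes_{R'} x^{-j}R'$. As $x$ annihilates $S'$, the subspace $U(1-e')$ is a submodule, and $S = U/U(1-e')$.

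If $S'\eta = 0$, then $S = U$ and we are done. Otherwise $S'\eta = kv$ is a simple $R'$--module, on which $z$ acts by some $\lambda \in k$. The map $P_{n-2} \to U$ given by $e_{n-2} \mapsto v \otimes x^{2-n}$ annihilates $P_{n-1}$. The induced map $\Delta_{n-2}e_j \to Ue_j$ sends a form $h$ of degree $n-2-j$ to $h(1, \lambda)\, v \otimes x^{-j}$. We obtain an exact sequence
$$
0 \lar \Delta_{n-3} \xrightarrow{\,y - \lambda x\,} \Delta_{n-2} \lar U \lar S \lar 0.
$$
Hence $\pd S \le \max\{3, \pd U\}$.
\end{proof}

\subsection{The global construction}

\begin{lemma}\label{L:tower}
Let $X$ be a rational curve with planar singularities. There is a sequence $X = X_0 \leftarrow X_1 \leftarrow \dots \leftarrow X_r = Y$ of blow-ups of singular closed points such that $Y$ is a disjoint union of multiple lines. If $X$ is singular, one can take $r \ge 1$.
\end{lemma}

\begin{proof}
Each blow-up is finite and again has planar singularities. Its reduction is the blow-up of the reduced curve. So after finitely many steps the reduction is a disjoint union of projective lines.

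Consider one connected component $Z$, with nilradical $\kR$. Its complete local rings are $k[[x,y]]/(y^n)$ for a fixed $n$, and we may assume $n \ge 2$. Then $\kR^i/\kR^{i+1} \cong \kO(ic)$ for $0 \le i < n$ and some $c \in \ZZ$. Blowing up a point replaces $y$ by $y/x$, and hence $c$ by $c+1$. Doing this at least once, we can arrange that $c \ge 1$.

The obstructions to extending the identity of $\PP^1$ to a retraction $Z \to \PP^1$ lie in the groups $H^1\bigl(T_{\PP^1}(ic)\bigr)$ with $i \ge 1$, which vanish. Thus $\kO_Z$ is an $\kO_{\PP^1}$--algebra. The surjection $\kR \to \kO(c)$ splits, because $H^1\bigl(\kR^2(-c)\bigr) = 0$. A splitting induces an isomorphism of algebras $\bigoplus_{i<n}\kO(ic) \to \kO_Z$.
\end{proof}

\begin{proposition}\label{P:planar}
A singular rational curve with planar singularities has an admissible pair whose order has global dimension at most three.
\end{proposition}

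\begin{proof}
Take a sequence as in Lemma \ref{L:tower}. Let $p_s \in X_s$ be the centre of $X_{s+1} \to X_s$, with ideal sheaf $\kI_s$ and multiplicity $n_s \ge 2$. Define sheaves $\kF_s$ on $X_s$ by
$$
\kF_r = 0, \qquad \kF_s = \kO_{X_s} \oplus \kI_s \oplus \dots \oplus \kI_s^{\,n_s-2} \oplus \kF_{s+1}.
$$
Let $0 \le i \le n_s - 2$. By \eqref{E:homs}, the sheaves $\sHom(\kO_{X_{s+1}}, \kI_s^i)$ and $\sHom(\kI_s^i, \kO_{X_{s+1}})$ are line bundles on $X_{s+1}$. Applying \eqref{E:homs} with $i = 0$ at each later step, we see that $(\kI_s^i)^\flat$ and $(\kI_s^i)^\vee$ are line bundles on $Y$. So $(Y, \kF_s)$ is an admissible pair on $X_s$ for $s < r$. Let $\kA_s$ be its order, and put $\kA_r = \kB$.

We show that $\gldim \kA_s \le 3$ by descending induction. The completed stalks of $\kB$ are the algebras $\Lambda[[x]]$, of global dimension at most three. For the inductive step, let $\eta$ be the idempotent of the summand $\kO_{X_{s+1}}$ of $\kF_{s+1}$ if $s+1 < r$, and let $\eta = \eps$ if $s+1 = r$. In both cases $\eta\kA_{s+1}\eta = \kO_{X_{s+1}}$.

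Away from $p_s$, the new summands of $\kF_s$ only repeat the projective module belonging to $\eta$. So there $\kA_s$ is Morita equivalent to $\kA_{s+1}$. At $p_s$, let $A'$ be the product of the completed stalks of $\kA_{s+1}$ at the points over $p_s$. Apply \eqref{E:homs} to the completions of $\kF_{s+1}$ and $\kO_Y$, and substitute the result into \eqref{E:order}. This identifies the completed stalk of $\kA_s$ with the algebra $A$ of Lemma \ref{L:blowup}, which completes the induction.
\end{proof}

\section{Singularity categories and lower bounds}\label{S:lower}

In this section $X$ is any curve, $\Gamma$ is a finite dimensional algebra of finite global dimension $d$, and $\FF\colon \Perf(X) \to D^b(\md\Gamma)$ is any exact fully faithful functor. We shall bound $d$ from below in terms of $\Dsg(X) = D^b\bigl(\Coh(X)\bigr)/\Perf(X)$.

We need the following representability theorem, see \cite[Theorem A.1]{BVdB} and \cite[Corollary 7.51]{Rouquier}. Let $H$ be a contravariant cohomological functor on the perfect complexes on a projective $k$--scheme, such that $\bigoplus_i H(P[i])$ is finite dimensional for every $P$. Then $H \cong \Hom(-, M)$ for a bounded complex $M$ of coherent sheaves. It gives a pseudo-adjoint of $\FF$ in the sense of Ballard \cite{Ballard}. We include the proof for our setting.

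\begin{lemma}\label{L:adjoint}
There is an exact functor $\GG\colon D^b(\md\Gamma) \to D^b\bigl(\Coh(X)\bigr)$ such that $\GG\FF(P) \cong P$ for every perfect complex $P$.
\end{lemma}

\begin{proof}
Let $M \in D^b\bigl(\Coh(X)\bigr)$. Call $P \to M$ an \emph{$m$--approximation} if $P$ is perfect and the map is an isomorphism on cohomology in degrees $\ge -m$. Stupid truncations of a locally free resolution provide a direct system of approximations, with $m \to \infty$. We use two standard properties.
\begin{enumerate}
\item[(a)] For a fixed bounded complex $M'$, the map $\Hom(M, M') \to \Hom(P, M')$ is bijective once $m$ is large in terms of $M'$.
\item[(b)] For a fixed perfect complex $P'$, the map $\Hom(P', P) \to \Hom(P', M)$ is bijective once $m$ is large in terms of $P'$.
\end{enumerate}
They imply that $M \mapsto \Hom(-, M)|_{\Perf(X)}$ is fully faithful. By the representability theorem, there is therefore a functor $\GG$, commuting with shifts, with natural isomorphisms $\Hom(P, \GG Q) \cong \Hom(\FF P, Q)$. Since $\FF$ is fully faithful, $\GG\FF(P) \cong P$.

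Let $Q_1 \to Q_2 \to Q_3 \to Q_1[1]$ be a distinguished triangle, and let $M$ be a cone of $\GG Q_1 \to \GG Q_2$. Fix a large $m$. By (b), there are $m$--approximations $P_i \to \GG Q_i$ for $i = 1, 2$ and a compatible map $P_1 \to P_2$. Let $P_3$ be its cone. Completing to a morphism of triangles gives $P_3 \to M$, which is an $m$--approximation by the five lemma.

The maps $\FF P_i \to Q_i$ for $i = 1, 2$ also extend to a morphism of triangles. Its third component corresponds to a map $P_3 \to \GG Q_3$, which by (a) factors through a map $w\colon M \to \GG Q_3$. Then $(1, 1, w)$ is a morphism from the triangle defining $M$ to the sequence $\GG Q_1 \to \GG Q_2 \to \GG Q_3 \to \GG Q_1[1]$. Indeed, by (a) it suffices to check this after composing with the approximations, where it holds by construction. For perfect $P$, the functor $\Hom(P, -)$ turns both rows into long exact sequences. So $\Hom(P, w)$ is always bijective, and $w$ is an isomorphism. Thus $\GG$ is exact.
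\end{proof}

As in \cite{Rouquier}, let $\langle W\rangle_{s}$ consist of the objects obtained from $W$ by shifts, finite sums, summands and at most $s-1$ cones. The dimension of a triangulated category is the least $s$ such that it equals $\langle W\rangle_{s+1}$ for some $W$. The subcategory $\add W$ involves no shifts.

\begin{theorem}\label{T:lower}
In the above setting, the following hold.
\begin{enumerate}
\item If $d \le 1$, then $X$ is smooth.
\item If $d \ge 2$, then $\dim \Dsg(X) \le d-2$.
\item If $d = 2$, there is an object $W$ of $\Dsg(X)$ such that $\add W$ contains all coherent sheaves.
\end{enumerate}
\end{theorem}

\begin{proof}
There are finitely many simple $\Gamma$--modules. Choose $a \ge 0$ such that their images under $\GG$ have cohomology in degrees $[-a, a]$. Then $\GG(D^{\le i}) \subseteq D^{\le i+a}$ and $\GG(D^{\ge i}) \subseteq D^{\ge i-a}$ for all $i$. Put $j = -a-1$ and $m = 2a+1$.

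Let $N$ be a coherent sheaf, and let $P$ be the part in degrees $[-m, 0]$ of a locally free resolution of $N$. There is a distinguished triangle
$$
K[m] \lar P \stackrel{v}\lar N \lar K[m+1]
$$
with $K$ a sheaf. Represent $\FF(P)$ by a bounded complex $Q$ of projective $\Gamma$--modules. Put
$$
Z = \ker(Q^j \to Q^{j+1}), \qquad Q' = (\dots \to Q^{j-1} \to Z \to 0), \qquad Q'' = Q/Q'.
$$
The exact sequence $0 \to Z[-j] \to Q^{\ge j} \to Q'' \to 0$ maps to $0 \to Q' \to Q \to Q'' \to 0$. Hence the connecting morphism $\partial\colon Q'' \to Q'[1]$ factors through $Z[1-j]$. Applying $\GG$, we get a distinguished triangle
$$
\GG Q' \lar P \stackrel{w}\lar \GG Q'' \xrightarrow{\GG\partial} \GG Q'[1],
$$
in which $\GG Q' \in D^{\le -1}$ and $\GG Q'' \in D^{\ge -2a}$.

Since $\Hom(\GG Q', N) = 0$, we have $v = \beta w$ for some $\beta$. Since $\Hom(K[m], \GG Q'') = 0$, we have $w = \alpha v$ for some $\alpha$. As $v$ is an isomorphism on $H^0$, it follows that $\beta\alpha = 1_N$. So $N$ is a direct summand of $\GG Q''$.

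In $\Dsg(X)$ the object $P$ is zero, so $\GG\partial$ is an isomorphism. If $d \le 1$, then $\partial = 0$. Hence every coherent sheaf is perfect, and $X$ is smooth. In general, the factorization of $\partial$ shows that in $\Dsg(X)$ the object $\GG Q''$, and hence $N$, is a direct summand of $\GG(Z)[1-j]$.

Put $W = \GG(\Gamma)[1-j]$. This object does not depend on $N$. For $d \ge 2$, the second syzygy $Z$ has projective dimension at most $d-2$. Therefore $N \in \langle W\rangle_{d-1}$, and $N \in \add W$ if $d = 2$. It remains to recall that every object of $\Dsg(X)$ is isomorphic to a shift of a coherent sheaf.
\end{proof}

Let $R$ be a complete local ring of $X$ at a singular point, and assume it is Gorenstein. We recall two known facts.
\begin{itemize}
\item The category $\Dsg(R)$ is equivalent to the stable category of maximal Cohen--Macaulay modules \cite{Buchweitz}. In particular, it is Krull--Schmidt and its morphism modules are finitely generated.
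\item The ring $R$ has finitely many indecomposable maximal Cohen--Macaulay modules if and only if it is a simple (ADE) plane curve singularity, see \cite{GK, KS, LW}. Such a ring is reduced. In positive characteristic, the ADE list is the one of \cite{KS}.
\end{itemize}

\begin{corollary}\label{C:ADE}
If $\gamma(X) \le 2$, then every Gorenstein singular point of $X$ is of type ADE.
\end{corollary}

\begin{proof}
Let $(R, \idm)$ be the complete local ring of such a point. Every $R$--module of finite length comes from a sheaf on $X$. By Theorem \ref{T:lower}, all such modules lie in $\add W$ for a single object $W$ of $\Dsg(R)$. Discard those indecomposable summands of $W$ which are not summands of a module of finite length. Then a power of $\idm$ annihilates $\End(W)$. So there is a non-zero-divisor $s \in \idm$ which acts as zero, in $\Dsg(R)$, on every module of finite length.

Let $M$ be a maximal Cohen--Macaulay module, and let $E$ be its endomorphism ring in $\Dsg(R)$. The triangle of multiplication by $s^2$ embeds $E/s^2E$ into $\Hom(M, M/s^2M)$, which is annihilated by $s$. Thus $sE = s^2E$, and $sE = 0$ by Nakayama's lemma. Hence $M/sM \cong M \oplus M[1]$, and $M \in \add W$. So $R$ has finitely many indecomposable maximal Cohen--Macaulay modules.
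\end{proof}

\section{The minimal global dimension}\label{S:main}

\subsection{Reduced curves with arbitrary singularities}
For a singular point $x$ of a reduced curve, write $R_x$ for the complete local ring and $\widetilde R_x$ for its normalization. The \emph{level} of $R_x$ is the number of steps $O \mapsto \End_O(\mathsf{rad}\, O)$ leading from $R_x$ to $\widetilde R_x$. The level of the curve is the maximum of these numbers \cite{BDG}.

\begin{theorem}\label{T:reduced}
Let $X$ be a singular reduced rational curve.
\begin{enumerate}
\item Let $d \ge 2$. Suppose that for each singular point $x$ there is a finitely generated torsion free $R_x$--module $M_x$ with $R_x \oplus \widetilde R_x \in \add M_x$ and $\gldim \End(M_x) \le d$. Then $X$ has an admissible pair whose tilted algebra has global dimension at most $d$.
\item If each $R_x$ has finitely many indecomposable reflexive modules, then $\gamma(X) = 2$.
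\item If $X$ has level $\ell$, then $\gamma(X) \le \ell + 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Adding summands of $\widetilde R_x$, we may assume that all the $M_x$ have the same rank $r$ on all branches. Embed $M_x$ into $R_x^r$ with cokernel of finite length. Let $\kF'$ be the kernel of $\kO_X^r \to \bigoplus_x R_x^r/M_x$, and put $\kF = \kO_X \oplus \kF'$. Let $\kA$ be the order of Example \ref{Ex:reduced}. Its completed stalk is Morita equivalent to $\End(M_x)$ at a singular point, and is hereditary at a smooth point. Apply Theorem \ref{T:gldim}.

(2) Let $M_x$ be the sum of the indecomposable reflexive modules. Over a reduced ring, the dual of a finitely generated module is reflexive. In particular, $\widetilde R_x \cong \Hom(\widetilde R_x, R_x)$ lies in $\add M_x$. So does the kernel of any map $\varphi$ between reflexive modules, since it is the dual of the cokernel of $\varphi^*$. As in \cite{AR}, it follows that second syzygies over $\End(M_x)$ are projective. Thus $\gamma(X) \le 2$ by (1) and Corollary \ref{C:embedding}. Equality holds by Theorem \ref{T:lower}.

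(3) Let $M_x$ be the sum of all rings in the chain from $R_x$ to $\widetilde R_x$. Leuschke proved that $\gldim \End(M_x) \le \ell + 1$ \cite[Section 1]{Leuschke}. Apply (1) and Corollary \ref{C:embedding}.
\end{proof}

\subsection{Gorenstein curves and curves with planar singularities}
We can now prove our main result.

\begin{theorem}\label{T:Main}
Let $X$ be a rational projective curve, not necessarily reduced.
\begin{enumerate}
\item We have $\gamma(X) = 1$ if and only if $X$ is smooth.
\item If $X$ is Gorenstein and singular, then $\gamma(X) = 2$ if and only if $X$ is reduced with only ADE singularities.
\item Every other curve $X$ with planar singularities has $\gamma(X) = 3$.
\end{enumerate}
If $X$ has planar singularities, it carries a sheaf of orders $\kA$ with a tilting bundle whose endomorphism algebra $\Gamma$ has global dimension $\gamma(X)$. Then $D^b\bigl(\Coh(\kA)\bigr) \simeq D^b(\md\Gamma)$, and $D^-\bigl(\Coh(X)\bigr)$ embeds fully faithfully into $D^-(\md\Gamma)$.
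\end{theorem}

\begin{proof}
A smooth rational curve is a disjoint union of projective lines. The tilting bundle $\kO \oplus \kO(1)$ gives a product of Kronecker algebras. A semi-simple algebra is impossible, since $\Ext^1(k_x, k_x) \ne 0$ for the indecomposable object $k_x$. Singular curves have $\gamma(X) \ge 2$ by Theorem \ref{T:lower}. This proves (1).

Part (2) follows from Theorem \ref{T:reduced}(2) and Corollary \ref{C:ADE}. Planar singularities are Gorenstein, so $\gamma(X) \ge 3$ in the situation of (3). The opposite inequality follows from Proposition \ref{P:planar} and Corollary \ref{C:embedding}. In the singular cases the upper bounds are realized by the tilting bundle of Theorem \ref{T:tilting}, which gives the last statement.
\end{proof}

\section{Examples and concluding remarks}

\subsection{Degenerations of elliptic curves}
Theorem \ref{T:Main} covers all Kodaira fibres with rational components. The types $\mathrm{I}_n$ ($n \ge 1$), $\mathrm{II}$, $\mathrm{III}$ and $\mathrm{IV}$ have $\gamma = 2$. This includes the tacnodal cubic of \cite[Section 8.1]{BD}. The types $\mathrm{I}_n^*$, $\mathrm{II}^*$, $\mathrm{III}^*$, $\mathrm{IV}^*$ and the multiple fibres ${}_m\mathrm{I}_n$ ($m \ge 2$, $n \ge 1$) have $\gamma = 3$.

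\subsection{Concurrent lines}
A union of $n$ concurrent lines in the plane has $\gamma = 2$ for $n = 2, 3$ and $\gamma = 3$ for all $n \ge 4$. In higher dimensional spaces there is no uniform bound.

\begin{proposition}
For $c \ge 1$, let $X \subset \PP^{c+1}$ be defined by $x_i(x_i - x_0) = 0$, $1 \le i \le c$, in the coordinates $(x_0 : \dots : x_{c+1})$. Then $\gamma(X) = c+1$. In particular, the bound of Theorem \ref{T:reduced}(3) is attained for every level.
\end{proposition}

\begin{proof}
The curve $X$ is the cone over the set $\{0,1\}^c$, so it is a reduced union of $2^c$ concurrent lines. Let $R$ be its complete local ring at the vertex, and put $t = x_0$. Then $\widetilde R$ is a product of copies of $k[[t]]$. Every function on $\{0,1\}^c$ is a polynomial of degree at most $c$, so $t^c\widetilde R \subseteq R$.

Suppose that an intermediate ring with radical $J$ contains $t^a\widetilde R$, where $a \ge 1$. Then $t^{a-1}\widetilde R \cdot J \subseteq t^a\widetilde R \subseteq J$, so $\End(J)$ contains $t^{a-1}\widetilde R$. Hence the level is at most $c$, and $\gamma(X) \le c+1$.

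The ring $R$ is a complete intersection of codimension $c$. Bergh, Iyengar, Krause and Oppermann \cite{BIKO} proved that such a ring satisfies $\dim \Dsg(R) \ge c-1$. Since $R$ is reduced, the stable endomorphism ring of a maximal Cohen--Macaulay module $M$ has finite length. So in $\Dsg(R)$ the module $M$ is a summand of $M/t^aM$ for large $a$. Thus $\Dsg(X) \to \Dsg(R)$ is essentially surjective up to summands, and $\dim \Dsg(X) \ge c-1$. Theorem \ref{T:lower} gives $\gamma(X) \ge c+1$.
\end{proof}

\subsection{Open questions}
For reduced curves which are not Gorenstein, Theorem \ref{T:reduced}(2) gives a sufficient condition for $\gamma(X) = 2$. It is also necessary if the algebra is required to come from Theorem \ref{T:tilting}. Indeed, in that case $A = \widehat\kA_x$ has global dimension at most two by Theorem \ref{T:gldim}. A reflexive $R_x$--module is the kernel of a map $R_x^p \to R_x^q$. With $e_0$ as in Corollary \ref{C:embedding}, the corresponding map $(e_0A)^p \to (e_0A)^q$ has projective kernel. So the module lies in $\add(Ae_0)$.

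We do not know whether the condition is necessary for arbitrary embeddings. Nor do we know whether $\gamma(X)$ is bounded for rational curves of a fixed embedding dimension greater than two.

\begin{thebibliography}{99}

\bibitem{AR} M.~Auslander, K.~Roggenkamp, \emph{A characterization of orders of finite lattice type}, Invent. Math. \textbf{17} (1972).

\bibitem{Ballard} M.~Ballard, \emph{Derived categories of sheaves on singular schemes with an application to reconstruction}, Adv. Math. \textbf{227} (2011).

\bibitem{Beilinson} A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978).

\bibitem{BIKO} P.~A.~Bergh, S.~Iyengar, H.~Krause, S.~Oppermann, \emph{Dimensions of triangulated categories via Koszul objects}, Math. Z. \textbf{265} (2010).

\bibitem{BVdB} A.~Bondal, M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003).

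\bibitem{Buchweitz} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. \textbf{262}, Amer. Math. Soc., 2021.

\bibitem{BD} I.~Burban, Yu.~Drozd, \emph{Tilting on non-commutative rational projective curves}, Math. Ann. \textbf{351} (2011), arXiv:0905.1231.

\bibitem{BDG} I.~Burban, Yu.~Drozd, V.~Gavran, \emph{Singular curves and quasi-hereditary algebras}, Int. Math. Res. Not. (2017), arXiv:1503.04565.

\bibitem{Minors} I.~Burban, Yu.~Drozd, V.~Gavran, \emph{Minors and resolutions of non-commutative schemes}, Eur. J. Math. \textbf{3} (2017), arXiv:1501.06023.

\bibitem{GK} G.-M.~Greuel, H.~Kn\"orrer, \emph{Einfache Kurvensingularit\"aten und torsionsfreie Moduln}, Math. Ann. \textbf{270} (1985).

\bibitem{HP} L.~Hille, M.~Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier \textbf{64} (2014).

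\bibitem{Iyama} O.~Iyama, \emph{Representation dimension and Solomon zeta function}, Fields Inst. Commun. \textbf{40}, Amer. Math. Soc., 2004.

\bibitem{Keller} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. \textbf{27} (1994).

\bibitem{KS} K.~Kiyek, G.~Steinke, \emph{Einfache Kurvensingularit\"aten in beliebiger Charakteristik}, Arch. Math. \textbf{45} (1985).

\bibitem{Koenig} S.~K\"onig, \emph{Every order is the endomorphism ring of a projective module over a quasi-hereditary order}, Comm. Algebra \textbf{19} (1991).

\bibitem{KL} A.~Kuznetsov, V.~Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015).

\bibitem{Leuschke} G.~Leuschke, \emph{Endomorphism rings of finite global dimension}, Canad. J. Math. \textbf{59} (2007), arXiv:math/0505323.

\bibitem{LW} G.~Leuschke, R.~Wiegand, \emph{Cohen--Macaulay representations}, Math. Surveys Monogr. \textbf{181}, Amer. Math. Soc., 2012.

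\bibitem{RouquierExt} R.~Rouquier, \emph{Representation dimension of exterior algebras}, Invent. Math. \textbf{165} (2006).

\bibitem{Rouquier} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008).

\bibitem{Wei} J.~Wei, \emph{Derived invariance by syzygy complexes}, Math. Proc. Cambridge Philos. Soc. \textbf{164} (2018).

\bibitem{Zheng} J.~Zheng, \emph{Igusa--Todorov distances of Artin algebras}, arXiv:2211.00544.

\end{thebibliography}

\end{document}
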